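\documentclass[letterpaper,11pt]{amsart}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Balancing Beyond the Diagonal]{Balancing Beyond the Diagonal:\\
A Polynomial Bound for Eberlein's Eigenvalue Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osborne's balancing algorithm prepares a matrix for an eigenvalue computation by reducing its
norm with diagonal similarities. In 1962 Eberlein allowed the similarities to act on pairs of
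coordinates, and so obtained an algorithm for the eigenvalues themselves. It is the classical
extension of Jacobi's method to non-normal matrices, but its convergence to diagonal form has
been understood only asymptotically. We prove a polynomial bound. If the input is multiplied by
one random phase and the pivots are chosen at random, Eberlein's steps bring \emph{every} complex
$n\times n$ matrix~$A$ within distance $\ep\|A\|$ of the diagonal matrix of its eigenvalues in
$\mathrm{poly}(n)\log(1/\ep)$ steps, each of which costs $O(n)$ arithmetic operations. The bound
involves no eigenvalue gap or condition number, and it holds for defective matrices. A version
that also uses Osborne's operation needs $O(n^6\log^2 n\log(n/\ep))$ steps in general, and
$O(n^4\log(n/\ep))$ steps, with no phase, if the spectrum is real. For this version we also show
that the dependence on~$\ep$ is optimal and that the phase is necessary in general: without it,
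reducing the squared departure from normality to $\ep\|A\|^2$ takes $\Theta(n^4/\ep)$ steps in
the worst case, for small~$\ep$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and discussion of results}\label{subsec:results}
The eigenvalues of a matrix are unchanged by a similarity $A\mapsto S^{-1}AS$, but its Frobenius
norm $\|A\|$ is not. Osborne~\cite{Osborne} proposed to reduce this norm before computing the
eigenvalues, by repeatedly rescaling one coordinate so that the corresponding row and column
have equal length. This \emph{balancing} iteration was in general use for more than fifty years
before Schulman and Sinclair~\cite{SS} gave the first bound on the running time of a version of
it, in the $L_\infty$ norm. Bounds for the other $L_p$ norms followed~\cite{ORY,AP,CAD}.

The purpose of balancing is to make the matrix more nearly normal. If
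$\lambda_1,\dots,\lambda_n$ are the eigenvalues of~$A$, then reducing $\|A\|$ is the same as
reducing Henrici's \emph{departure from normality} $\Delta(A)$, defined by
\[ \Delta(A)^2=\|A\|^2-\sum_j|\lambda_j|^2 . \]
Diagonal scaling does only part of this job. For example,
$\bigl(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\bigr)$ is balanced in every $L_p$ norm, yet
it is nilpotent. A matrix is normal exactly when it is $L_2$-balanced in \emph{every} orthonormal
basis. Eberlein~\cite{Eb62} therefore used norm-reducing transformations in coordinate planes,
and interleaved them with Jacobi rotations. The former drive the matrix towards normality and
the latter towards diagonal form, so that the preconditioner becomes a complete eigenvalue
algorithm. It was included in the Wilkinson--Reinsch Handbook~\cite{Eb70,WR}, and was the basis
of parallel methods for the nonsymmetric eigenproblem~\cite{Sameh,Shroff}.

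The theory of Eberlein's algorithm stands where that of Osborne's stood before~\cite{SS}. There
are proofs of convergence in the limit, and local rates for variants, but we know of no bound on
the number of steps needed to diagonalize a general matrix to a given accuracy. Nor do we know of
a bound polynomial in $n$ and $\log(1/\ep)$, valid for all matrices, for any other method of
Jacobi type. This paper proves such a bound.

To describe the algorithm, let $n\ge2$, write $A=B+iK$ with $B,K$ Hermitian, and put
$C=AA^*-A^*A$. Let $H$ be a Hermitian matrix with eigenvalues in $\{-1,0,1\}$. A \emph{balancing
operation along}~$H$ is the replacement
\begin{equation}\label{eq:op}
 A\ \longleftarrow\ e^{-sH}Ae^{sH},\qquad\text{where}\quad
 \tanh s=\frac{\tr(CH)}{2\|AH-HA\|^2},
\end{equation}
with $s=0$ if the denominator vanishes. Apart from the $\tanh$, this is a Newton step for the
squared norm as a function of~$s$. The directions we use are
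\[ H_{pp}=e_pe_p^*\qquad\text{and}\qquad
   H_{pq}=\omega\, e_pe_q^*+\bar\omega\, e_qe_p^*\quad(p\ne q), \]
where $\omega=c_{pq}/|c_{pq}|$, or $\omega=1$ if $c_{pq}=0$. Balancing along $H_{pp}$ is a damped
form of Osborne's $L_2$ operation. Balancing along $H_{pq}$ is Eberlein's \emph{shear}, and
\eqref{eq:op} is her formula for its parameter, written without coordinates. Finally, a
\emph{rotation at} $(p,q)$ is a unitary similarity on coordinates $p,q$ that makes $b_{pq}$ zero.
Any such similarity may be used, except that we take it to be real when the current matrix is
real.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A complex $n\times n$ matrix $A$, a phase $\theta$, and a number of steps $T$.}
\KwOut{A matrix $A_T$ similar to $A$.}
Multiply $A$ by $e^{i\theta}$\;
Repeat $T$ times the step of the chosen version:\;
\quad\emph{Classical version:} pick $p\ne q$ u.a.r.; rotate at $(p,q)$; balance along $H_{pq}$\;
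\quad\emph{Mixed version:} pick $(p,q)\in[n]^2$ u.a.r.; balance along $H_{pq}$; if $p\neq q$,
rotate at $(p,q)$\;
Multiply by $e^{-i\theta}$ and output the result\;
\caption{Eberlein$(A,\theta,T)$}
\end{algorithm}

The classical version uses Eberlein's step in the form studied in~\cite{BP1}; as in~\cite{SS},
the pivots are random. The mixed version reverses the two operations within a step, and
occasionally performs Osborne's operation. We measure the quality of the output by
\[ \err(A)=\min_{\pi}\bigl\|A-\diag(\lambda_{\pi(1)},\dots,\lambda_{\pi(n)})\bigr\|, \]
where $\pi$ ranges over permutations. This bounds both the off-diagonal entries and the distance
from the diagonal entries to the true eigenvalues. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be any complex $n\times n$ matrix, let $0<\ep<1$, and let $\theta$ be uniform in
$[0,2\pi)$. Then $\err(A_T)\le\ep\|A\|$ with probability at least $0.99$, after
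$T=O(n^8\log^2n\log(n/\ep))$ steps of the classical version, or $T=O(n^6\log^2n\log(n/\ep))$
steps of the mixed version.
\end{theorem}

The implied constants are absolute. In particular, the eigenvalues may be arbitrarily close
together, and $A$ need not be diagonalizable. (In that case the transforming matrices diverge,
while $A_T$ still approaches diagonal form.) The input is not perturbed.

Theorem~\ref{thm:main} comes from a sharper statement, which identifies a feature of the
spectrum that controls the rate. Let $L_m$ be the least $L\in[1,\infty]$ such that
\begin{equation}\label{eq:L}
 |\lambda_j-\lambda_m|\le L\,|\re(\lambda_j-\lambda_m)|\qquad\text{for all }j,
\end{equation}
with $L_m=\infty$ if no finite $L$ works. We call $\Lambda(A)=\sum_{m=1}^nL_m$ the
\emph{steepness} of the spectrum. It depends on the directions of the differences between
eigenvalues, but not on their sizes.

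\begin{theorem}\label{thm:steep}
Let $\Lambda=\Lambda(A)$ be finite, and let $\theta=0$. Then for all $t\ge0$,
\[ \E\bigl[\err(A_t)^2\bigr]\le O(n\Lambda^2)\,e^{-t/T_0}\,\|A\|^2, \]
where $T_0=O(n^4\Lambda^2)$ for the classical version and $T_0=O(n^2\Lambda^2)$ for the mixed
version.
\end{theorem}

A real spectrum has $\Lambda=n$, so in that case the mixed version needs $O(n^4\log(n/\ep))$
steps and no phase. If $A$ has $r$ distinct eigenvalues, a random phase typically gives
$\Lambda=O(nr\log 2r)$ (Lemma~\ref{lem:phase}).

Some hypothesis on the spectrum is plainly needed when $\theta=0$, since a real matrix then stays
real. One might still expect it to become \emph{normal} at a geometric rate. Our last theorem
shows that this is false, and determines the true worst-case rate up to a constant factor. It
also shows that the factor $\log(1/\ep)$ in Theorem~\ref{thm:main} cannot be improved.

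\begin{theorem}\label{thm:lower}
The following hold for the mixed version and all $t\ge1$.
\begin{itemize}
\item[(i)] For every $A$ and $\theta$, we have $\E[\Delta(A_t)^2]\le 12n^4\|A\|^2/t$.
\item[(ii)] For every even $n\ge4$ and $0<\ep\le 1/(640n)$ there is a real matrix $A$, with two
distinct eigenvalues, such that for $\theta=0$,
\[ \Pr\bigl[\Delta(A_t)^2\le\ep\|A\|^2\bigr]\le 1000\sqrt{\ep t/n^4}. \]
\item[(iii)] For every even $n\ge4$ there is a matrix $A$ such that, for every $\theta$ and
$0<\ep\le(432n)^{-2}$,
\[ \Pr\bigl[\err(A_t)\le\ep\|A\|\bigr]\le \frac{128\,t}{n^{5/2}\ln(1/\ep)}. \]
\end{itemize}
\end{theorem}

On the matrices of part~(ii), a single random phase thus lowers the number of steps from
$\Theta(n^4/\ep)$ to $O(n^4\log(1/\ep))$.

\smallskip
{\bf Remark.}
We work in exact arithmetic. A step reads and changes at most two rows and two columns, and costs
$O(n)$ arithmetic operations and $O(1)$ square roots. Our proof bounds the average over pivots of
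the decrease in a quantity that can be computed from the current matrix. Choosing the pivot with
the largest decrease therefore gives the bound of Theorem~\ref{thm:steep} deterministically, at
a higher cost per step.

\smallskip
The overall plan of the analysis follows~\cite{SS}: we compare a global potential with a sum of
local imbalances, each of which measures the progress available to one operation. Two new
difficulties arise. The first is that shears undo the work of rotations. This is dealt with by
giving the off-diagonal part of~$B$ a small weight in the potential.

The second is more serious. The progress available at $(p,q)$ is $|c_{pq}|^2$ divided by a
curvature, and the classical estimates bound the curvature by a multiple of $\|A\|^2$. Near a
defective eigenvalue $C$ can be as small as $\Delta^2$, so these estimates give progress of order
$\Delta^4$. By Theorem~\ref{thm:lower}(ii) this is sometimes the truth. We show that the
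rotations prevent it when $\Lambda$ is finite. We order a Schur basis by the real parts of the
eigenvalues and cut it at each position. From the projection onto the left side of a cut we
subtract the matching spectral projection of~$B$. This does not change the inner product
with~$C$, but the difference is concentrated on coordinates whose diagonal entries lie near the
cut. On those coordinates the curvature is small, by an amount that depends only on~$L_m$.

\subsection{Related work}\label{subsec:related}
For Osborne's iteration, Schulman and Sinclair~\cite{SS} analyzed a randomized two-phase version
in the $L_\infty$ norm. Ostrovsky, Rabani and Yousefi~\cite{ORY} treated finite~$p$. Altschuler
and Parrilo~\cite{AP} proved near-linear bounds for random order, and Cai, Altschuler and
Diakonikolas~\cite{CAD} did so for cyclic order. All of these concern diagonal similarities.

Eberlein~\cite{Eb62} proved that a shear lowers $\|A\|^2$ by at least $|c_{pq}|^2/(3\|A\|^2)$, and
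deduced convergence to normality for suitably chosen pivots and rotations. The first half of our
Lemma~\ref{lem:op} is essentially her calculation. Henrici~\cite{Henrici} proved that
$\Delta^2=O(n^{3/2}\|C\|)$, and the summation over cuts in~\eqref{eq:cuts} comes from his
argument. Together these two facts already give a rate of the form $\mathrm{poly}(n)/t$
for~$\Delta^2$ under her pivoting, and Theorem~\ref{thm:lower}(i) is a refinement of that
observation. Veseli\'c~\cite{Veselic} and Hari~\cite{Hari} proved global convergence results for
real matrices. Begovi\'c Kova\v c and Perkovi\'c~\cite{BP1,BP2} treated complex matrices, a large
class of cyclic orders, and block steps. These results are asymptotic, and the limit need not be
diagonal if distinct eigenvalues share a real part. Ruhe~\cite{Ruhe} proved local quadratic
convergence for a variant. Diagonal scalings have been combined with shears before, for instance
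in~\cite{Shroff}.

Multiplying by a generic complex scalar to separate real parts is a known device (see
\cite{BP1,BP2}), and He and Kressner~\cite{HK} analyze it for normal matrices. For Hermitian
input and $\theta=0$ the algorithm is Jacobi's method with random pivots, which is studied by
Detherage and Shah~\cite{DS}. Other extensions of Jacobi's method to non-normal matrices aim at
the Schur form by unitary steps, or diagonalize $2\times2$ blocks exactly. For these there are
local convergence theorems and examples of failure~\cite{Wang,Mehl,BMP}.

Algorithms of other types have much better worst-case bounds than those proved here. Examples
are spectral bisection after a random perturbation~\cite{BGKS} and shifted QR with specially
designed shifts~\cite{BGS}. Our contribution is to show that a simple local iteration from 1962
also solves the general eigenvalue problem in polynomially many operations.

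\section{Preliminaries}\label{sec:prelim}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and
$A-z$ for $A-zI$. Unless a time is indicated, $A$ is the current matrix, and $B,K,C,\Delta$ are
the quantities derived from it. Note that
\begin{equation}\label{eq:C}
 C=2i(KB-BK).
\end{equation}
The distance of $B$ from diagonal form is measured by
\[ \beta_p=\sum_{q\ne p}|b_{pq}|^2=\|(B-b_{pp})e_p\|^2,\qquad \beta=\sum_p\beta_p. \]
A rotation at $(p,q)$ leaves $\Delta$ unchanged. As in Jacobi's method, it lowers both $\beta$
and $\beta_p+\beta_q$ by exactly $2|b_{pq}|^2$.

The \emph{gain} of a balancing operation along $H$ is
\[ g=\frac{\tr(CH)^2}{\|AH-HA\|^2}, \]
with $g=0$ if the denominator vanishes. We write $g_{pq}$ for the gain along~$H_{pq}$.

\begin{lemma}\label{lem:op}
The operation~\eqref{eq:op} is well defined, with $|\tanh s|\le\frac12$. If it has gain $g$ and
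produces $A^+$, then
\[ \|A\|^2-\|A^+\|^2\ge g/6\qquad\text{and}\qquad\|A^+-A\|^2\le g. \]
\end{lemma}
\begin{proof}
Work in an orthonormal eigenbasis of $H$, with eigenvalues $h_1,\dots,h_n$. For $-2\le k\le2$,
let $w_k$ be the sum of $|a_{jl}|^2$ over the pairs with $h_l-h_j=k$. These entries are
multiplied by $e^{ks}$. Put $\mu_k=w_{-k}+w_k$ and $\nu_k=w_{-k}-w_k$. Then
\[ c:=\tr(CH)=\nu_1+2\nu_2,\qquad J:=\|AH-HA\|^2=\mu_1+4\mu_2, \]
so $|c|\le J$. We may assume $J>0$ and, replacing $H$ by $-H$ if necessary, $c\ge0$. Then
$\tau:=\tanh s=c/(2J)$ lies in $[0,\frac12]$, and $g=4\tau^2J$.

Let $u=\sinh2s=2\tau/(1-\tau^2)$ and $v=\cosh2s-1=2\tau^2/(1-\tau^2)$. Since $\sinh4s=2u(1+v)$
and $\cosh4s-1=4v+2v^2$,
\[ \|A\|^2-\|A^+\|^2=\sum_{k=1}^2\bigl(\nu_k\sinh2ks-\mu_k(\cosh2ks-1)\bigr)
   =cu-v\,(J+2\mu_2v-2\nu_2u). \]
Here $cu=2Jv$. Also $2\mu_2\le J/2$ and $-2\nu_2=\nu_1-c\le J(1-2\tau)$, so
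\[ J+2\mu_2v-2\nu_2u\le J\,\frac{1+2\tau-4\tau^2}{1-\tau^2}\le\frac53J. \]
The decrease is therefore at least $Jv/3\ge2\tau^2J/3=g/6$.

For the second inequality, convexity gives $|e^{ks}-1|\le|k|(e^{2s}-1)/2$ for $|k|\le2$, and
$(e^{2s}-1)/2=\tau/(1-\tau)\le2\tau$. Hence
$\|A^+-A\|^2=\sum_kw_k(e^{ks}-1)^2\le4\tau^2J=g$.
\end{proof}

Next we define the local imbalances. For $z\in\mathbb C$ let
\begin{equation}\label{eq:rho}
 \rho_p(z)=\|(A-z)e_p\|^2+\|(A-z)^*e_p\|^2=2\|(B-\re z)e_p\|^2+2\|(K-\im z)e_p\|^2.
\end{equation}
For $p,q\in[n]$, possibly equal, the \emph{local imbalance} $\gamma_{pq}$ is the least
non-negative number such that
\begin{equation}\label{eq:gamma}
 2|c_{pq}|^2\le\gamma_{pq}\bigl(\rho_p(z)+\rho_q(z)\bigr)\qquad\text{for all }z\in\mathbb C.
\end{equation}
It is finite by Lemma~\ref{lem:gain}(i) below. The \emph{total imbalance} is
$\Gamma=\sum_{p,q}\gamma_{pq}$. By the Cauchy--Schwarz inequality, for every Hermitian matrix $Z$
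and every $z\in\mathbb C$,
\begin{equation}\label{eq:dual}
 \tr(CZ)^2\le\Gamma\sum_{p,q}|Z_{pq}|^2\,\frac{\rho_p(z)+\rho_q(z)}2
 =\Gamma\sum_p\rho_p(z)\,\|Ze_p\|^2.
\end{equation}
It will be important that $z$ can be chosen to suit~$Z$.

\section{Progress in a single step}\label{sec:step}
In this section we show that a random step decreases the potential
\[ \Psi=\Delta^2+\frac{\beta}{108\,n} \]
by an amount governed by $\Gamma$ and~$\beta$. We first compare imbalances with gains. For
$p\ne q$, let $g'_{pq}$ be the gain of the shear at $(p,q)$ when it is performed after the
rotation at $(p,q)$, as in the classical version.

\begin{lemma}\label{lem:gain}
The local imbalances satisfy:
\begin{itemize}
\item[(i)] $\gamma_{pq}\le g_{pq}$ for all $p,q$;
\item[(ii)] $\gamma_{pp}\le8\beta_p$ for all $p$;
\item[(iii)] $\gamma_{pq}\le g'_{pq}+8(\beta_p+\beta_q)$ for all $p\ne q$.
\end{itemize}
\end{lemma}
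\begin{proof}
Fix $z$ and omit it from the notation $\rho_p(z)$.

(i) For $p\ne q$ and $H=H_{pq}$ we have $\tr(CH)=2|c_{pq}|$ and
\[ \|AH-HA\|^2\le2\|(A-z)H\|^2+2\|H(A-z)\|^2=2(\rho_p+\rho_q). \]
So $4|c_{pq}|^2\le2g_{pq}(\rho_p+\rho_q)$. For $H=H_{pp}$ we have $\tr(CH)=c_{pp}$, and
$\|AH-HA\|^2$ is the squared length of the off-diagonal parts of row and column~$p$. This is at
most $\rho_p$, so $c_{pp}^2\le g_{pp}\rho_p$.

(ii) Subtracting real multiples of $I$ from $B$ and $K$ does not affect~\eqref{eq:C}. Hence
\[ |c_{pp}|\le4\,\|(B-b_{pp})e_p\|\,\|(K-\im z)e_p\|, \]
and \eqref{eq:rho} gives $c_{pp}^2\le8\beta_p\rho_p$.

(iii) Let primes denote quantities after the rotation. The rotation preserves $\rho_p+\rho_q$
and the norm of the principal submatrix of $C$ on $\{p,q\}$. Applying (i) and~(ii) to the rotated
matrix, we get
\[ 2|c_{pq}|^2\le2|c'_{pq}|^2+(c'_{pp})^2+(c'_{qq})^2
   \le\bigl(g'_{pq}+8(\beta'_p+\beta'_q)\bigr)(\rho_p+\rho_q). \]
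Finally, $\beta'_p+\beta'_q\le\beta_p+\beta_q$.
\end{proof}

\begin{prop}\label{prop:step}
In either version, the expected decrease of $\Psi$ in one step is at least $\beta/(216n^3)$. It
is also at least $\Gamma/(12n^2)$ in the mixed version, and at least $\Gamma/(3456n^4)$ in the
classical version.
\end{prop}
\begin{proof}
Consider a balancing operation along $H_{pq}$ with gain~$g$. By Lemma~\ref{lem:op} it changes $B$
to some $B^+$ with $\|B^+-B\|^2\le g$. The change is confined to rows and columns $p$ and~$q$,
where the off-diagonal part of $B$ has squared norm at most $2(\beta_p+\beta_q)$. So
\[ \beta^+\le\beta+2\sqrt{2(\beta_p+\beta_q)g}+g
   \le\beta+\frac{\beta_p+\beta_q}{4n}+(8n+1)g. \]
If $p\ne q$ we also have $2|b^+_{pq}-b_{pq}|^2\le g$, and hence $2|b_{pq}^+|^2\ge|b_{pq}|^2-g$.

Now combine this with the rotation, in either order, and use $8n+2\le9n$. A full step at $(p,q)$
whose balancing operation has gain $g$ increases $\beta$ by at most
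\[ \frac{\beta_p+\beta_q}{4n}+9ng-\mathbf 1_{p\ne q}\,|b_{pq}|^2, \]
where $\beta_p,\beta_q,b_{pq}$ refer to the start of the step. The step decreases $\Delta^2$ by
at least $g/6$. It therefore decreases $\Psi$ by at least
\[ \frac g{12}+\frac1{108n}\Bigl(\mathbf 1_{p\ne q}\,|b_{pq}|^2-\frac{\beta_p+\beta_q}{4n}\Bigr). \]
Sum this over the possible ordered pairs $(p,q)$, and let $G$ be the sum of their gains. Since
$\sum_{p,q}(\beta_p+\beta_q)=2n\beta$, the total is at least $G/12+\beta/(216n)\ge0$. There are
at most $n^2$ pairs, so the expected decrease is at least
\[ \frac1{n^2}\Bigl(\frac G{12}+\frac\beta{216n}\Bigr). \]
This proves the first claim. In the mixed version $G\ge\Gamma$, by Lemma~\ref{lem:gain}(i). In
the classical version $G+16n\beta\ge\Gamma$, by parts (ii) and~(iii), and the last display is at
least $(G+16n\beta)/(3456n^4)$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}
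We now prove Theorems~\ref{thm:main} and~\ref{thm:steep}. Given Proposition~\ref{prop:step}, two
things remain to be shown: a small potential implies a small error, and a large departure from
normality implies a large total imbalance unless $\beta$ is large. Both are statements about a
single matrix. We formulate them in Section~\ref{subsec:schur}, prove them in
Sections~\ref{subsec:err} and~\ref{subsec:key}, and conclude in Section~\ref{subsec:final}.

\subsection{An ordered Schur basis}\label{subsec:schur}
Assume that $\Lambda=\Lambda(A)$ is finite. Number the eigenvalues so that their real parts
$x_j=\re\lambda_j$ satisfy $x_1\le\dots\le x_n$. By Schur's theorem there is an orthonormal basis
$v_1,\dots,v_n$ such that
\[ A=N+W,\qquad N=\sum_j\lambda_jv_jv_j^*,\qquad W=\sum_{j<l}w_{jl}\,v_jv_l^* . \]
Then $\|W\|=\Delta$. Let $X=\sum_jx_jv_jv_j^*$, so that $B=X+(W+W^*)/2$.

Let $P_m$ be the orthogonal projection onto the span of $v_1,\dots,v_m$. Since $A$ is upper
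triangular in this basis, $\tr(CP_m)=\|P_mA\|^2-\|AP_m\|^2=\sum_{j\le m<l}|w_{jl}|^2$. Each entry
of $W$ crosses at least one cut, and so
\begin{equation}\label{eq:cuts}
 \Delta^2\le\sum_{m=1}^{n-1}\tr(CP_m).
\end{equation}
This inequality does not use the finiteness of~$\Lambda$.

To relate the coordinate basis to the Schur basis, define the \emph{spread} of coordinate $p$ by
\[ \sigma_p=\sqrt{\beta_p}+\bigl(\|We_p\|^2+\|W^*e_p\|^2\bigr)^{1/2}. \]
Then
\begin{equation}\label{eq:spreadsum}
 \sum_p\sigma_p^2\le2\beta+4\Delta^2\le4(\Delta^2+\beta).
\end{equation}
Up to its spread, $e_p$ is an eigenvector of both $B$ and $X$ with eigenvalue~$b_{pp}$:
\begin{equation}\label{eq:spread}
 \|(B-b_{pp})e_p\|\le\sigma_p,\qquad\|(X-b_{pp})e_p\|\le\sigma_p.
\end{equation}
The next lemma turns this information about real parts into information about~$A$. It is the
only place where the definition of $L_m$ is used.

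\begin{lemma}\label{lem:rho}
For all $p$ and $m$,
\[ \sqrt{\rho_p(\lambda_m)}\le\sqrt2\,L_m\bigl(\sigma_p+|b_{pp}-x_m|\bigr)+\sigma_p. \]
\end{lemma}
\begin{proof}
Expanding $e_p$ in the Schur basis and using \eqref{eq:L} and~\eqref{eq:spread}, we get
\[ \|(N-\lambda_m)^*e_p\|=\|(N-\lambda_m)e_p\|\le L_m\|(X-x_m)e_p\|
   \le L_m\bigl(\sigma_p+|b_{pp}-x_m|\bigr). \]
Now apply the triangle inequality in $\mathbb C^{2n}$ to the vector
$\bigl((A-\lambda_m)e_p,\,(A-\lambda_m)^*e_p\bigr)$, with $A=N+W$.
\end{proof}

The two bounds we need are as follows.

\begin{prop}\label{prop:err}
For every matrix of finite steepness, $\err(A)^2\le144\,\Lambda^2(\Delta^2+\beta)$.
\end{prop}

\begin{prop}\label{prop:key}
For every matrix of finite steepness, $\Delta^4\le144\,\Lambda^2(\Delta^2+\beta)\,\Gamma$.
\end{prop}

Proposition~\ref{prop:key} is the central inequality of the paper. It has $\Delta^2+\beta$ where
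the classical estimates have $\|A\|^2$, and this is what makes the convergence geometric.

\subsection{Proof of Proposition~\ref{prop:err}}\label{subsec:err}
For each $p$, choose $m(p)$ so that $x_{m(p)}$ is an eigenvalue of $X$ nearest to~$b_{pp}$. By
\eqref{eq:spread}, $|b_{pp}-x_{m(p)}|\le\sigma_p$. Lemma~\ref{lem:rho} then gives
$\rho_p(\lambda_{m(p)})\le16\Lambda^2\sigma_p^2$. Let $D$ be the diagonal part of~$A$. Each
off-diagonal entry of $A$ contributes twice to $\sum_p\rho_p(\lambda_{m(p)})$, so
by~\eqref{eq:spreadsum},
\[ \|A-D\|^2\le32\,\Lambda^2(\Delta^2+\beta). \]
The Hoffman--Wielandt theorem~\cite{HW} states that the eigenvalues of two normal matrices can be
ordered so that the Euclidean distance between the two lists is at most the Frobenius distance
between the matrices. Applying it to $D$ and $N$, we obtain
\[ \err(A)\le\|A-D\|+\|D-N\|\le2\|A-D\|+\Delta\le(8\sqrt2\,\Lambda+1)\sqrt{\Delta^2+\beta}. \]
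Since $\Lambda\ge n\ge2$, the coefficient is at most $12\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:key}}\label{subsec:key}
We bound each term of~\eqref{eq:cuts} separately. Fix $m$, let $\Pi$ be the spectral projection
of $B$ for the interval $(-\infty,x_m]$, and put
\[ Z=P_m-\Pi. \]
Since $\Pi$ commutes with $B$, equation~\eqref{eq:C} gives
$\tr(C\Pi)=2i\tr\bigl(K(B\Pi-\Pi B)\bigr)=0$. Hence
\begin{equation}\label{eq:subtract}
 \tr(CP_m)=\tr(CZ).
\end{equation}
The advantage of $Z$ over $P_m$ is that it nearly annihilates the coordinates far from the cut.

\begin{lemma}\label{lem:local}
For every $p$ we have $\|Ze_p\|\le1$ and $|b_{pp}-x_m|\,\|Ze_p\|\le2\sigma_p$.
\end{lemma}
\begin{proof}
As a difference of two orthogonal projections, $Z$ has its eigenvalues in $[-1,1]$. This gives
the first bound. For the second, let $d=|b_{pp}-x_m|$.

Suppose that $b_{pp}\ge x_m$. The range of $P_m$ is spanned by eigenvectors of $X$ with
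eigenvalues at most~$x_m$, and these eigenvalues are at distance at least $d$ from~$b_{pp}$. So
$d\,\|P_me_p\|\le\|(X-b_{pp})e_p\|\le\sigma_p$. In the same way
$d\,\|\Pi e_p\|\le\|(B-b_{pp})e_p\|\le\sigma_p$. Adding these gives the bound.

If $b_{pp}<x_m$, write $Z=(I-\Pi)-(I-P_m)$. The ranges of these two projections are spanned by
eigenvectors of $B$ and of $X$, respectively, with eigenvalues at least~$x_m$. The same argument
applies.
\end{proof}

Combining Lemmas~\ref{lem:rho} and~\ref{lem:local}, we find that for every $p$,
\[ \sqrt{\rho_p(\lambda_m)}\;\|Ze_p\|\le\sqrt2\,L_m(\sigma_p+2\sigma_p)+\sigma_p\le6L_m\sigma_p. \]
The distance from $b_{pp}$ to the cut has cancelled, which is why no eigenvalue gap enters our
bounds. Now apply \eqref{eq:dual} with $z=\lambda_m$. By \eqref{eq:subtract}
and~\eqref{eq:spreadsum},
\[ \tr(CP_m)\le6L_m\Bigl(\Gamma\sum_p\sigma_p^2\Bigr)^{1/2}
   \le12L_m\sqrt{\Gamma\,(\Delta^2+\beta)}. \]
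Summing over $m$ in~\eqref{eq:cuts} and squaring proves the proposition. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:steep}}\label{subsec:final}
\begin{proof}[Proof of Theorem~\ref{thm:steep}]
All iterates have the same spectrum, and hence the same steepness~$\Lambda$. Consider one step.
If $\beta\ge\Delta^2$, then $\Psi\le2\beta$, and by Proposition~\ref{prop:step} the expected
decrease of $\Psi$ is at least $\Psi/(432n^3)$. If $\beta<\Delta^2$, then $\Psi\le2\Delta^2$, and
Proposition~\ref{prop:key} gives
\[ \Gamma\ge\frac{\Delta^2}{288\Lambda^2}\ge\frac{\Psi}{576\Lambda^2}. \]
Using Proposition~\ref{prop:step} again, and $\Lambda\ge n$, we see that in both cases the
expected decrease is at least $\Psi/T_0$. Here $T_0=6912\,n^2\Lambda^2$ for the mixed version and
$T_0=2\cdot10^6\,n^4\Lambda^2$ for the classical version.

Initially $\Psi\le2\|A\|^2$, so $\E[\Psi(A_t)]\le2e^{-t/T_0}\|A\|^2$. Finally,
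Proposition~\ref{prop:err} gives $\err(A_t)^2\le144\cdot108\,n\Lambda^2\,\Psi(A_t)$.
\end{proof}

It remains to estimate the steepness after a random phase.

\begin{lemma}\label{lem:phase}
Let $A$ have $r$ distinct eigenvalues, let $\theta$ be uniform in $[0,2\pi)$, and let
$0<\delta<1$. With probability at least $1-\delta$,
\[ \Lambda(e^{i\theta}A)\le\frac{2nr}\delta\Bigl(1+\ln\frac{2r}\delta\Bigr). \]
\end{lemma}
\begin{proof}
Fix a numbering of the eigenvalues of $A$, and let $L_m$ refer to the eigenvalue
$e^{i\theta}\lambda_m$ of $e^{i\theta}A$. For $\lambda_j\ne\lambda_m$, the least $L$ allowed by
the $j$th inequality in~\eqref{eq:L} is $1/|\cos\phi|$, for a uniform angle~$\phi$. This exceeds
$y\ge1$ with probability $\frac2\pi\arcsin(1/y)\le1/y$. Hence $\Pr[L_m>y]\le r/y$ for all $y>0$.

Let $M=2r^2/\delta$. Equal eigenvalues have the same $L_m$, so
$\Pr[\max_mL_m>M]\le r^2/M=\delta/2$. Moreover,
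\[ \E[\min\{L_m,M\}]\le\int_0^M\min\{1,r/y\}\,dy=r\Bigl(1+\ln\frac{2r}\delta\Bigr). \]
By Markov's inequality, $\sum_m\min\{L_m,M\}$ exceeds the stated bound with probability at most
$\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phase} with $\delta=1/200$, we have $\Lambda(e^{i\theta}A)=O(n^2\log n)$ except
with probability $1/200$. Fix such a $\theta$ and apply Theorem~\ref{thm:steep} to
$e^{i\theta}A$; a phase changes neither $\err$ nor the norm. We may take $T_0=O(n^8\log^2n)$ for
the classical version and $T_0=O(n^6\log^2n)$ for the mixed version. By Markov's inequality,
after $T=O(T_0\log(n/\ep))$ steps the probability that $\err(A_T)>\ep\|A\|$ is at most $1/200$.
\end{proof}

\section{Convergence without a phase, and lower bounds}\label{sec:lower}
This section proves Theorem~\ref{thm:lower}. Here $A$ denotes the input, and $A_t=S_t^{-1}AS_t$,
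where $S_t$ is the product of the transformations made in the first $t$ steps. We write
$\Delta_t=\Delta(A_t)$, which is non-increasing in~$t$.

\subsection{The upper bound}
Apply \eqref{eq:dual} to the current matrix with $Z=P_m$ and $z=0$. Since the norm never
increases, $\sum_p\rho_p(0)\le2\|A\|^2$. So \eqref{eq:cuts} gives
$\Delta_t^4\le2n^2\|A\|^2\,\Gamma$. By Lemmas~\ref{lem:op} and~\ref{lem:gain}(i), a step of the
mixed version decreases $\Delta_t^2$ in expectation by at least $\Gamma/(6n^2)\ge\Delta_t^4/M$,
where $M=12n^4\|A\|^2$. (We may assume $A\neq0$.) By Jensen's inequality, $y_t=\E[\Delta_t^2]$
satisfies $y_{t+1}\le y_t-y_t^2/M$. Thus $1/y_{t+1}\ge1/y_t+1/M$ as long as $y_{t+1}>0$, and so
$y_t\le M/t$. This is part~(i). \qed

\subsection{A slowly changing quantity}
Let $n=2k\ge4$. For $\alpha>0$ put
\[ A=I_k\otimes Q+\alpha\,U\otimes I_2,\qquad Q=\begin{pmatrix}0&1\\-1&0\end{pmatrix}, \]
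where $U$ is the $k\times k$ matrix with ones on the superdiagonal and zeros elsewhere. The
eigenvalues of $A$ are $\pm i$, and $\Delta_0^2=(n-2)\alpha^2$. We always choose $\alpha$ so that
$\Delta_0\le\frac14$. In particular $\|A\|^2=n+\Delta_0^2\le2n$.

At time $t$, let $\ell_j$ be the logarithm of the volume spanned by the first $2j$ columns of
$S_t^{-1}$, with $\ell_0=0$. Define
\[ F_t=\sum_{j=1}^{k-1}\bigl(\ell_j-\tfrac12\ell_k\bigr)
      =\sum_{j=1}^{k-1}\frac{j(k-j)}2\,\bigl(2\ell_j-\ell_{j-1}-\ell_{j+1}\bigr). \]
The two expressions agree by comparison of coefficients, and $F_0=0$. We show that $F_t$ must fall
a long way before $\Delta_t$ is small, and that it falls slowly.

\begin{lemma}\label{lem:far}
If $\eta:=9\Delta_t^2/(2\Delta_0^2)\le1$, then $F_t\le-\frac{n^3}{128}\ln(1/\eta)$.
\end{lemma}
\begin{proof}
In a Schur decomposition $A_t=N+W$, the matrix $N$ is unitary and $N^2=-I$. Therefore
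$\|A_t^2+I\|=\|NW+WN+W^2\|\le3\Delta_t$.

Write $S_t^{-1}$ as a unitary matrix times an upper triangular matrix $R$, and let
$R_1,\dots,R_k$ be the $2\times2$ diagonal blocks of~$R$. Then
$\ln|\det R_j|=\ell_j-\ell_{j-1}$. The matrix $A_t^2+I$ is unitarily similar to
$R(A^2+I)R^{-1}$. Since $A^2+I=2\alpha\,U\otimes Q+\alpha^2U^2\otimes I_2$, block $(j,j+1)$ of the
latter matrix is $2\alpha R_jQR_{j+1}^{-1}$. Its determinant has modulus $4\alpha^2e^{f_j}$, where
$f_j=2\ell_j-\ell_{j-1}-\ell_{j+1}$. The determinant of a $2\times2$ matrix is at most half its
squared norm in modulus, and $\alpha^2\ge\Delta_0^2/(2k)$. Hence
\[ \sum_{j=1}^{k-1}e^{f_j}\le\frac{9\Delta_t^2}{8\alpha^2}\le\frac{k\eta}2. \]
The weights $j(k-j)/2$ are at most $k^2/8$, and their sum is $V=(k^3-k)/12\ge k^3/16=n^3/128$. So
each is at most a fraction $2/k$ of~$V$. Jensen's inequality now gives
$F_t/V\le\ln\bigl(\frac2k\sum_je^{f_j}\bigr)\le\ln\eta$.
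\end{proof}

\begin{lemma}\label{lem:slow}
Let $s_1,s_2,\dots$ be the parameters of the successive balancing operations in the mixed
version. There are random variables $\zeta_1,\zeta_2,\ldots\ge0$ with $\E[\zeta_h^2]\le n/16$ such
that $-F_t\le2\sum_{h\le t}|s_h|\,\zeta_h$ for all~$t$.
\end{lemma}
\begin{proof}
A rotation does not change any~$\ell_j$. A balancing operation replaces $S^{-1}$ by
$e^{-sH}S^{-1}$. If $Y$ consists of the first $2j$ columns of $S^{-1}$, then $\ell_j$ becomes
$\frac12\ln\det(Y^*e^{-2sH}Y)$. By the Cauchy--Binet formula in an eigenbasis of~$H$, the
determinant is a non-negative combination of exponentials in~$s$, so $\ell_j$ is convex in~$s$.
Its derivative at $0$ is $-\tr(\widetilde P_jH)$, where $\widetilde P_j$ is the orthogonal
projection onto the range of~$Y$. For $j=k$ the function is affine, with slope $-\tr H$. Thus $F$
decreases by at most
\[ s\tr(ZH),\qquad\text{where}\quad Z=\sum_{j=1}^{k-1}\bigl(\widetilde P_j-\tfrac12I\bigr). \]
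For $H=H_{pq}$ this is at most $2|s|\,|Z_{pq}|$. Let $\zeta_h$ be the value of $|Z_{pq}|$ in
step~$h$. The eigenvalues of $Z$ have modulus at most $n/4$, so $\|Z\|^2\le n^3/16$. The matrix
$Z$ is determined before the pivot is drawn, and therefore $\E[\zeta_h^2]\le n/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(ii) and (iii)}
For part~(ii), choose $\alpha$ so that $\Delta_0^2=40\ep n\le\frac1{16}$. With $\theta=0$, all
iterates and all directions $H=H_{pq}$ are real. We claim that every iterate satisfies
\begin{equation}\label{eq:stiff}
 \|A_tH-HA_t\|^2\ge1.
\end{equation}
Write $A_t=B+iK$. The matrix $K$ is purely imaginary with zero diagonal. So $\tr(KHKH)$ equals
$-2|K_{pq}|^2$ if $p\ne q$, and $0$ if $p=q$. The Hermitian part of $A_tH-HA_t$ is $i(KH-HK)$,
and hence
\[ \|A_tH-HA_t\|^2\ge\|KH-HK\|^2=2\|KH\|^2-2\tr(KHKH)\ge2\|Ke_p\|^2. \]
In terms of a Schur decomposition, $K=-iN+(W-W^*)/(2i)$ with $N$ unitary. So
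$\|Ke_p\|\ge1-\Delta_t\ge\frac34$, which proves~\eqref{eq:stiff}.

Since $|\tanh s|\le\frac12$, we have $|s|\le2|\tanh s|$. By \eqref{eq:op} and~\eqref{eq:stiff},
$s^2$ is then at most the gain of the operation. Lemma~\ref{lem:op} gives
$\sum_hs_h^2\le6\Delta_0^2$ on every run. By the Cauchy--Schwarz and Jensen inequalities,
\[ \E\Bigl[2\sum_{h\le t}|s_h|\zeta_h\Bigr]\le2\sqrt{6\Delta_0^2}\,\sqrt{tn/16}=n\sqrt{60\,\ep t}. \]
If $\Delta_t^2\le\ep\|A\|^2$, then $\Delta_t^2\le\Delta_0^2/20$. In that case $\eta<1/e$ in
Lemma~\ref{lem:far}, and $-F_t\ge n^3/128$. By Lemma~\ref{lem:slow} and Markov's inequality, this
has probability at most $128\sqrt{60\,\ep t}/n^2\le1000\sqrt{\ep t/n^4}$.

For part~(iii), take $\Delta_0=\frac14$ and any~$\theta$. If $\err(A_t)\le\ep\|A\|$, then
\[ \Delta_t^2\le(\sqrt n+\ep\|A\|)^2-n\le3\ep\|A\|^2\le6\ep n. \]
So $\eta\le432\,\ep n\le\sqrt\ep$, and Lemma~\ref{lem:far} gives
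$-F_t\ge\frac{n^3}{256}\ln(1/\ep)$. On the other hand $|s_h|\le1$, so the upper bound on $-F_t$ in
Lemma~\ref{lem:slow} has expectation at most $t\sqrt n/2$. Markov's inequality completes the
proof. \qed

\smallskip
The proof of part~(ii) also applies to the classical step with an \emph{arbitrary} sequence of
pivots, if we use the deterministic bound $|Z_{pq}|\le n/4$. Thus, without a phase, Eberlein's
algorithm needs $\Omega(n^3/\ep)$ steps to reach $\Delta_t^2\le\ep\|A\|^2$ on these matrices under
every pivoting strategy.

\section{Open problems}
Several questions remain.

{\bf 1.}\ \ We do not expect the exponents in Theorem~\ref{thm:main} to be optimal. For the mixed
version, the worst-case coefficient of $\log(1/\ep)$ lies between $n^{5/2}$ and $n^6\log^2n$, up
to constants. The bound for real spectra suggests $n^4$ as a natural target. It would also be good
to know whether the additional factor $n^2$ for the classical version is more than an artifact of
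Lemma~\ref{lem:gain}.

{\bf 2.}\ \ Our upper bounds cover random and greedy pivots. Implementations use cyclic or
parallel orders, often with a threshold below which a step is skipped. Which of these strategies
admit polynomial bounds?

{\bf 3.}\ \ We have not treated rounding errors or the conditioning of~$S_t$. If $A$ has a
well-conditioned basis of eigenvectors, does $S_t$ stay well conditioned? A positive answer would
be the main step towards backward stability with low precision.

{\bf 4.}\ \ The slow examples of Section~\ref{sec:lower} have long Jordan chains. Do
$n^2\,\mathrm{polylog}(n/\ep)$ steps suffice for a random matrix, or for a small random
perturbation of an arbitrary one?

\end{document}
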